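\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\M}{\overline M}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
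\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Severi problem for almost complex spheres in $S^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the six-sphere with its octonionic almost complex structure. The linearly full almost complex two-spheres of area $4\pi d$ form a complex variety, which is known to have dimension $d+8$ when it is non-empty.

We prove that this variety is irreducible. We also prove that the embedded spheres form a dense connected subset of it, so that embedded almost complex spheres are classified up to isotopy by their area. Spheres with any prescribed list of higher singularities form an irreducible family as well, once the area is large.

Our main tool is a connectedness theorem for the covering of the moduli space of marked rational curves by eigenlines of the Gaudin algebra of type $G_2$.
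\end{abstract}

\maketitle

\section{Introduction}

\subsection{Almost complex spheres and their moduli}
The cross product on $\R^7$ defines an almost complex structure $J_u(v)=u\times v$ on the unit sphere $S^6$. An \emph{almost complex sphere} is a non-constant $J$-holomorphic map $\PP^1\to S^6$. Such maps are branched minimal immersions. The cones over their images are associative, and so they serve as models for singularities of associative threefolds in $G_2$-manifolds.

An almost complex sphere either covers a totally geodesic $S^2$, or is \emph{linearly full}, meaning that its image spans $\R^7$ \cite{BVW}. By the work of Bryant \cite{Br}, a linearly full sphere has area $4\pi d$ for an integer $d$, and comes from a rational curve of degree $d$ in a five-dimensional quadric, tangent to a certain distribution of rank two (see Section~\ref{se:twistor}). In this way the linearly full spheres of area $4\pi d$ form a complex variety $\cH_d$. Fern\'andez \cite{Fe} proved that $\cH_d$ is non-empty exactly when $d=6$ or $d\ge8$, and that its dimension is then $d+8$.

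This leaves open the analogue of the Severi problem.

\begin{quest}\label{question}
Is $\cH_d$ irreducible, or at least connected? Is an embedded almost complex sphere determined up to isotopy by its area?
\end{quest}

The difficulty is that the tangency condition is locally the Hilbert--Cartan equation $z'=(y'')^2$. Its solutions cannot be parametrized by an arbitrary function and finitely many of its derivatives, so there is no evident parametrization of $\cH_d$.

\subsection{Irreducibility and isotopy}
We answer Question~\ref{question} in every degree.

\begin{thm}\label{th:main}
Let $d=6$ or $d\ge 8$.
\begin{enumerate}
\item The variety $\cH_d$ is irreducible.
\item The immersions form a dense open subset of $\cH_d$, which is a connected complex manifold of dimension $d+8$.
\item The embeddings form a dense, path-connected subset of $\cH_d$.
\end{enumerate}
\end{thm}

\begin{cor}\label{co:isotopy}
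The areas of embedded almost complex spheres in $S^6$ are exactly the numbers $4\pi d$ with $d=1$, $d=6$ or $d\ge8$. Two embedded almost complex spheres are isotopic through such spheres if and only if they have the same area.
\end{cor}

Equivalently, an associative cone in $\R^7$ whose link is an embedded two-sphere is determined up to deformation by its density.

Each member of $\cH_d$ has finitely many singular points, where either the map or its osculating flag ramifies. Each such point has a \emph{type} $(a,b)\in\mathbb Z_{\ge0}^2\smallsetminus\{0\}$, and it is a branch point of the map exactly when $a>0$ (see Section~\ref{se:types}). We call the type $\eps=(0,1)$ \emph{simple}. For a list $\ul=(\lambda_1,\dots,\lambda_k)$ of types, let $\cH(\ul)$ be the set of spheres whose singular points have exactly these types. We write $(\ul,\eps^m)$ for $\ul$ followed by $m$ copies of $\eps$.

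\begin{thm}\label{th:strata}
Fix a list $\ul$ of $k$ types. For all sufficiently large $m$, the stratum $\cH(\ul,\eps^m)$ is non-empty and irreducible, of dimension $k+m+14$.
\end{thm}

Some lower bound on $m$ is needed (see Remark~\ref{re:three}).

\subsection{Gaudin algebras and their eigenlines}
A type can be regarded as a dominant weight of the Langlands dual Lie algebra $\cg$, which is again of type $G_2$. The simple type corresponds to the seven-dimensional representation. The Gaudin algebra is a commutative algebra which depends on $k$ distinct points and acts on the invariants $(V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_k})^{\cg}$. Its eigenlines form a covering $\cE(\ul)$ of an open subset of the Deligne--Mumford space $\M_{0,k+1}$. Through the theory of opers, this covering describes $\cH(\ul)$ up to the action of $G_2(\C)$. Our irreducibility statements come from the following result.

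\begin{thm}\label{th:gaudin}
\begin{enumerate}
\item The covering $\cE(\eps^m)$ is connected for every $m\ge2$.
\item For any list $\ul$ of non-zero dominant weights, the covering $\cE(\ul,\eps^m)$ is non-empty and connected for all sufficiently large $m$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof}
The covering is unramified over all real points of $\M_{0,k+1}$, including those on the boundary, where it is a product of smaller coverings. This allows us to argue by induction, provided that every component reaches a suitable part of the boundary. To ensure this, we sum the eigenvalues of a quadratic Gaudin Hamiltonian over one component and apply the residue theorem (Lemma~\ref{le:trace}). It follows that in every component two simple points can collide with a negative eigenvalue of the Casimir tensor. In type $G_2$, such a collision produces either one simple point or none, and so the induction closes.

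The statements about immersions and embeddings use one further ingredient. This is a vanishing theorem (Proposition~\ref{pr:vanishing}), which shows that any two points of an immersed sphere can be moved independently.

\subsection{Earlier work}
Kotani \cite{Ko} proved that the space of all minimal two-spheres of a given area in $S^{2n}$ is connected. That space includes maps which are not full, and the result says nothing about almost complex maps. Rowland proved that every closed Riemann surface has an almost complex embedding in $S^6$ (see \cite{Ma}). To our knowledge, the components of $\cH_d$ had not been determined beyond the smallest degrees.

The link between $G_2$ Gaudin algebras and seven-dimensional spaces of polynomials is due to Borisov--Mukhin \cite{BM} and Lu--Mukhin \cite{LM}. Section~\ref{se:opers} is a geometric form of this link. We rely on Rybnikov's results on the spectrum and the degenerations of Gaudin algebras \cite{R1,R2}. We also use two results of Halacheva--Kamnitzer--Rybnikov--Weekes \cite{HKRW}: the gluing of real eigenlines, and the description of their parallel transport by crystals. In type $A$, transitivity results for the monodromy of Gaudin eigenlines were obtained by Liao--Rybnikov \cite{LR}.

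The plan of degenerating an arbitrary component and then applying induction goes back to Harris's solution of the Severi problem \cite{Ha}. Theorem~\ref{th:strata} is an analogue of the Conway--Parker theorem on Hurwitz spaces \cite{FV}.

\section{Preliminaries on horizontal curves}

\subsection{The quadric and its distribution}
Let $G$ be the complex group of type $G_2$, acting on $\C^7$, with Lie algebra $\fg$ and Borel subgroup $B$. Let $\alpha_1$ be the short simple root and $\alpha_2$ the long one. The positive roots other than $\alpha_2$ are
\[
\beta_1=\alpha_1,\quad \beta_2=\alpha_1+\alpha_2,\quad \beta_3=2\alpha_1+\alpha_2,\quad \beta_4=3\alpha_1+\alpha_2,\quad \beta_5=3\alpha_1+2\alpha_2 .
\]
The root $\beta_j$ has height $j$, and $\beta_3$ is the highest weight of $\C^7$. The quadric $Q\subset\PP^6$ of isotropic lines is $G/P$, where $P$ is the stabilizer of the highest weight line.

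Grade $\fg$ by the coefficient of $\alpha_1$. The sum of the pieces of degree at least $k$ is $P$-stable, so it defines a subbundle $F^k$ of the trivial bundle $\fg\otimes\cO_Q$. We have $TQ=\fg/F^0$, and the Killing form gives $(F^k)^\perp=F^{1-k}$. The \emph{Cartan distribution} is $\cD=F^{-1}/F^0$. Since $\beta_1+\beta_2=\beta_3$ and $\sum\beta_j=5\beta_3$, we have $\det\cD=\cO(1)$ and $\det TQ=\cO(5)$.

\begin{defn}
A morphism $p:\PP^1\to Q$ is \emph{horizontal} if it is tangent to $\cD$. It is \emph{full} if its image spans $\PP^6$.
\end{defn}

Given $p$, we write $\cF^k=p^*F^k$. We write $K$ for the canonical bundle of $\PP^1$ and $\nabla$ for the trivial connection on $\fg\otimes\cO$. If $p$ is horizontal, then $\nabla\cF^k\subset\cF^{k-1}\otimes K$.

\begin{lem}\label{le:constant}
If $p$ is full, then no non-zero local section of $\cF^1$ is constant. In particular $H^0(\cF^1)=H^0(\cF^2)=0$.
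\end{lem}

\begin{proof}
The fibre of $F^1$ at a point of $Q$ annihilates the corresponding line in $\C^7$. So a constant section of $\cF^1$ annihilates the span of $p$, which is $\C^7$. Global sections of $\fg\otimes\cO$ are constant.
\end{proof}

\subsection{The twistor correspondence}\label{se:twistor}
For a suitable choice of sign, let $\tau:Q\to S^6$ be given by $\tau[v]=\pm i\,v\times\bar v/|v|^2$. This is a smooth fibre bundle with fibre $\PP^2$, and $\cD$ meets the tangent spaces of the fibres only in zero. The following is known \cite{Br,BVW,Fe}.

\begin{thm}\label{th:twistor}
The map $p\mapsto\tau\circ p$ is a bijection from full horizontal curves of degree $d$ to linearly full almost complex spheres of area $4\pi d$. Every other almost complex sphere is a branched cover of the unit sphere of an associative $3$-plane.
\end{thm}

Accordingly, we regard $\cH_d$ as the variety of full horizontal curves of degree $d$. The group $G$ acts freely on it. The map $\tau\circ p$ is an immersion if and only if $p$ is.

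\subsection{Singularity types}\label{se:types}
We have $G/B=\PP(\cD)$, so the tangent lines of $p\in\cH_d$ give a lift $\tilde p:\PP^1\to G/B$. For a root $\beta$, let $\cL_\beta$ be the pullback under $\tilde p$ of the line bundle with fibre $\fg_\beta$. The differential of $\tilde p$ has only two components,
\[
\eta_1\in H^0(\cL_{-\alpha_1}\otimes K),\qquad \eta_2\in H^0(\cL_{-\alpha_2}\otimes K).
\]
The first is the differential of $p$. Neither vanishes identically, since otherwise $p$ would lie in a line. Conversely, a curve in $G/B$ whose differential has this form, with $\eta_1,\eta_2\ne0$, is the lift of a horizontal curve. That curve is full, because a principal nilpotent element acts on $\C^7$ by a single Jordan block.

\begin{defn}
The \emph{type} of $p$ at $x\in\PP^1$ is $(\ord_x\eta_1,\ord_x\eta_2)$. The point $x$ is \emph{singular} if its type is not $(0,0)$.
\end{defn}

We have $\deg\cL_{\alpha_i}=-2-\sum_x\ord_x\eta_i$ and $p^*\cO(-1)=\cL_{2\alpha_1+\alpha_2}$. So if the singular points have types $(a_j,b_j)$, we obtain the Pl\"ucker formula
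\begin{equation}\label{eq:plucker}
d=6+\sum_j(2a_j+b_j).
\end{equation}

\section{Deformations of horizontal curves}

\subsection{The expected dimension}

\begin{prop}\label{pr:lower}
Every irreducible component of $\cH_d$ has dimension at least $d+8$.
\end{prop}

\begin{proof}
Since $TQ$ is globally generated, the full morphisms $\PP^1\to Q$ of degree $d$ form a smooth variety of dimension $5d+5$. For such a morphism $p$, the bundle $p^*(TQ/\cD)=\fg/\cF^{-1}$ has rank $3$ and degree $4d$. By Serre duality and Lemma~\ref{le:constant},
\[
H^1(\fg/\cF^{-1}\otimes K)=H^0(\cF^2)^*=0 .
\]
So the spaces $H^0(\fg/\cF^{-1}\otimes K)$ form a vector bundle of rank $4d-3$. The variety $\cH_d$ is the zero locus of its section $p\mapsto dp \bmod\cD$.
\end{proof}

We compute the differential of this section at $p\in\cH_d$. Deform $p$ to $\exp(s\xi)p$, where $\xi$ is a local $\fg$-valued function. To first order in $s$, the velocity changes by $\nabla\xi$ modulo $\cF^{-1}$. So the differential is the map
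\[
\delta:H^0(\fg/\cF^0)\to H^0(\fg/\cF^{-1}\otimes K),\qquad \delta(\xi)=\nabla\xi .
\]

\subsection{A vanishing theorem}

\begin{prop}\label{pr:vanishing}
Let $p\in\cH_d$ be an immersion, and let $Z=x+y$ for distinct points $x,y\in\PP^1$. Then the restriction of $\delta$ to $H^0((\fg/\cF^0)(-Z))$ is surjective.
\end{prop}

\begin{proof}
We work in the analytic topology. By Serre duality and integration by parts, the transpose of this restriction is, up to sign, the map on $H^1$ induced by
\begin{equation}\label{eq:dual}
\nabla:\cF^2\to\cF^1\otimes K(Z).
\end{equation}
This map of sheaves is injective by Lemma~\ref{le:constant}. So it suffices to show that its cokernel has no non-zero global sections.

Let $R$ be the divisor of $\eta_2$. Since $\eta_1$ has no zeros,
\[
\cL_{\beta_1}\cong K,\qquad \cL_{\alpha_2}\cong K(-R),\qquad \cL_{\beta_5}\cong K^5(-2R).
\]
Let $\cN_j\subset\cF^1$ be the subbundle defined by $\tilde p$ and the roots $\beta_j,\dots,\beta_5$. Thus $\cN_1=\cF^1$ and $\cN_3=\cF^2$. For $j=3,4,5$ we have $\nabla\cN_j\subset\cN_{j-1}\otimes K$. The induced map $\cL_{\beta_j}\to\cL_{\beta_{j-1}}\otimes K$ is $\cO$-linear. It is a non-zero multiple of $\eta_1$ for $j=3,4$, and of $\eta_2$ for $j=5$.

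A global section of the cokernel of \eqref{eq:dual} is represented by local sections $\phi$ of $\cF^1\otimes K(Z)$, which agree on overlaps modulo $\nabla\cF^2\subset\cN_2\otimes K$. Their images modulo $\cN_2$ therefore glue to a section of $K^2(Z)$, which has degree $-2$. So each $\phi$ takes values in $\cN_2$.

There is now a unique meromorphic local section $\psi$ of $\cN_3$ such that
\[
w=\phi-\nabla\psi
\]
takes values in $\cN_5$. Indeed, write $\psi=\psi_3+\psi_4+\psi_5$ in a local frame of root vectors. The $\beta_2$, $\beta_3$ and $\beta_4$ components of the equation determine $\psi_3$, $\psi_4$ and $\psi_5$ in turn. By uniqueness, the local sections $w$ glue to a meromorphic section of $\cL_{\beta_5}\otimes K$.

Consider a point at which $Z$ has multiplicity $e\in\{0,1\}$ and $R$ has multiplicity $b$. There $\psi_3$, $\psi_4$ and $\psi_5$ have poles of order at most $e$, $2e$ and $3e+b$ respectively. So $w$ is holomorphic if $e=b=0$. Otherwise its pole has order at most $3e+b+1\le4e+2b$. Hence $w$ is a holomorphic section of
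\[
\cL_{\beta_5}\otimes K(4Z+2R)\cong K^6(4Z).
\]
This bundle has degree $-4$, so $w=0$.

Thus $\phi=\nabla\psi$. As $\phi$ has at most simple poles, the $\fg$-valued function $\psi$ has no poles. So $\psi$ is a holomorphic section of $\cF^2$, and our section of the cokernel is zero.
\end{proof}

\begin{cor}\label{co:submersion}
The immersions in $\cH_d$ form a complex manifold $\cH_d^{\mathrm{imm}}$ of dimension $d+8$. For distinct $x,y\in\PP^1$, the map $\cH_d^{\mathrm{imm}}\to Q\times Q$ given by $p\mapsto(p(x),p(y))$ is a submersion.
\end{cor}

\begin{proof}
The first claim holds because $\delta$ is surjective. Since $K(Z)\cong\cO$, we have $H^1((\fg/\cF^0)(-Z))=H^0(\cF^1)^*=0$. So there is a section $\xi$ of $\fg/\cF^0$ with any prescribed values at $x$ and $y$. By Proposition~\ref{pr:vanishing}, we can correct $\xi$ by a section vanishing on $Z$ so that $\delta(\xi)=0$.
\end{proof}

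\section{Coverings by Gaudin eigenlines}

\subsection{Representations of the dual Lie algebra}
We identify a type $(a,b)$ with the coweight $\lambda$ of $\fg$ such that $\langle\alpha_1,\lambda\rangle=a$ and $\langle\alpha_2,\lambda\rangle=b$. This is a dominant weight of $\cg$, and we write $V_\lambda$ for the corresponding irreducible representation. The weight $\eps=(0,1)$ is the highest short root of $\cg$. The representation $W=V_\eps$ has dimension $7$, and its weights have multiplicity one.

Normalize the invariant form so that $(\eps,\eps)=2$. Then $(\lambda,\eps)=3a+2b$, and the Casimir element acts on $V_\lambda$ by $c(\lambda)=(\lambda,\lambda+2\rho)$. Let $\Omega\in\cg\otimes\cg$ be the Casimir tensor. On a summand $V_\kappa\subset V_\lambda\otimes V_{\lambda'}$, it acts by $\frac12(c(\kappa)-c(\lambda)-c(\lambda'))$. The square $W\otimes W$ is the sum of the following four representations.
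\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\kappa&(0,2)&(1,0)&\eps&0\\ \hline
\dim V_\kappa&27&14&7&1\\
c(\kappa)&28&24&12&0\\
\Omega&2&0&-6&-12
\end{array}
\end{equation}

\subsection{The coverings}
For a list $\ul=(\lambda_1,\dots,\lambda_n)$ of dominant weights and a dominant weight $\mu$, put
\[
V(\ul)^\mu=\Hom_{\cg}(V_\mu,V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n}).
\]
Let $\Conf_n$ be the space of $n$ distinct points $z=(z_1,\dots,z_n)$ of $\C$. The Gaudin algebra $\cA(z)$ of \cite{FFR} is a commutative subalgebra of $(U(\cg)^{\otimes n})^{\cg}$, so it acts on $V(\ul)^\mu$. It contains the centre of the diagonal copy of $U(\cg)$, and the Hamiltonians
\[
H_i=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}.
\]
It depends only on the marked curve $(\PP^1;z_1,\dots,z_n,\infty)$.

For $A\subset\{1,\dots,n\}$ with $2\le|A|<n$, let
\[
\Delta_A\cong\M_{0,|A|+1}\times\M_{0,n-|A|+2}
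\]
be the boundary divisor of $\M_{0,n+1}$ on which the points indexed by $A$ have collided. We have a corresponding decomposition
\begin{equation}\label{eq:decomp}
V(\ul)^\mu=\bigoplus_\kappa V(\ul_A)^\kappa\otimes V(\kappa,\ul_{A^c})^\mu .
\end{equation}
Part (1) of the following theorem is \cite[Theorem~3.13]{R1}. Part (2) is proved in \cite{R2}, and again in \cite{HKRW}.

\begin{thm}\label{th:known}
Let $n\ge2$.
\begin{enumerate}
\item The algebras $\cA(z)$ extend to an algebraic family over $\M_{0,n+1}$. At a point $(z',z'')\in\Delta_A$, the algebra is generated by $\cA(z')$ and $\cA(z'')$, acting on the two tensor factors in \eqref{eq:decomp}.
\item At every real point of $\M_{0,n+1}$, the algebra acts on $V(\ul)^\mu$ with simple spectrum.
\end{enumerate}
\end{thm}

\begin{defn}
Let $U\subset\M_{0,n+1}$ be the Zariski open set on which the spectrum on $V(\ul)^\mu$ is simple. We write $\cE(\ul)^\mu\to U$ for the finite \'etale covering formed by the joint eigenlines, and we omit $\mu$ when it is zero. An eigenline is \emph{real} if it lies over a real point.
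\end{defn}

Since $U$ is smooth and irreducible, the connected components of $\cE(\ul)^\mu$ are irreducible. Each of them has eigenlines over every real point of $\M_{0,n+1}$. Permutations of equal weights act on the covering.

\subsection{Gluing}
An eigenline over $\Delta_A$ lies in a single summand of \eqref{eq:decomp}. We call the corresponding $\kappa$ its \emph{channel} at $A$. By Theorem~\ref{th:known}, the real eigenlines over $\Delta_A$ in channel $\kappa$ are the products $L'\otimes L''$ of real eigenlines $L'\in\cE(\ul_A)^\kappa$ and $L''\in\cE(\kappa,\ul_{A^c})^\mu$. We say that $L'\otimes L''$ is \emph{glued} from $L'$ and $L''$. Gluing is associative, and gluings at disjoint subsets commute; this is the operad structure of \cite{HKRW}.

\begin{lem}\label{le:replace}
The component containing a glued eigenline depends only on the components containing its pieces.
\end{lem}

\begin{proof}
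The product of the components containing $L'$ and $L''$ is irreducible. Remove from it the points of $\Delta_A$ where some factor in \eqref{eq:decomp} fails to have simple spectrum. What remains is still irreducible, contains all real points, and maps to $\cE(\ul)^\mu$. For iterated gluings, repeat the argument.
\end{proof}

\begin{defn}
Suppose that $\lambda_i=\lambda_j=\eps$. A component has a \emph{cup} at $\{i,j\}$ if it contains a real eigenline over $\Delta_{ij}$ in channel $0$. It has a \emph{fork} at $\{i,j\}$ if it contains one in channel $\eps$.
\end{defn}

The covering $\cE(\lambda,\eps,\eps)^\lambda$ has exactly one eigenline in channel $0$ over the point $\Delta_{23}\in\M_{0,4}$. We denote it by $L_\lambda$.

\begin{lem}\label{le:attach}
Let $n\ge4$, and let $\cC$ be a component of $\cE(\ul)$ with a cup at $\{i,j\}$. For any third index $k$, the component $\cC$ contains an eigenline glued from $L_{\lambda_k}$, placed at the indices $k,i,j$, and another real eigenline.
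\end{lem}

\begin{proof}
The cup is $L'\otimes L''$, where $L''$ has a marked point of weight $0$. Move $L''$ within its component to a real point at which this marked point has collided with the $k$th point. The channel of that collision must be $\lambda_k$. Now apply Lemma~\ref{le:replace} and associativity.
\end{proof}

\subsection{Crystals}
Let $B(\lambda)$ be the crystal of $V_\lambda$. We need the following part of the main theorem of \cite{HKRW}, namely its compatibility with associators.

\begin{thm}\label{th:crystal}
The eigenlines of $\cE(\lambda_1,\lambda_2,\lambda_3)^\mu$ over the real arc $z_1\le z_2\le z_3$ of $\M_{0,4}$ form disjoint paths, indexed by the highest weight elements $b_1\otimes b_2\otimes b_3$ of weight $\mu$ in $B(\lambda_1)\otimes B(\lambda_2)\otimes B(\lambda_3)$. The channels at the endpoints $\Delta_{12}$ and $\Delta_{23}$ are the highest weights of the components containing $b_1\otimes b_2$ and $b_2\otimes b_3$.
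\end{thm}

We use the convention in which the first factor of a highest weight element has highest weight. The opposite convention gives an equivalent statement, since reversing the order of the marked points is a symmetry of the coverings.

\begin{cor}\label{co:top}
The component of $\cE(\lambda,\eps,\eps)^\lambda$ containing $L_\lambda$ has an eigenline over $\Delta_{12}$ in channel $\lambda+\eps$.
\end{cor}

\begin{proof}
The trivial component of $B(\eps)\otimes B(\eps)$ is $b_\eps\otimes b_{-\eps}$. So $L_\lambda$ corresponds to $b_\lambda\otimes b_\eps\otimes b_{-\eps}$, whose first two factors form a highest weight element of weight $\lambda+\eps$.
\end{proof}

\section{Connectedness of the coverings}

\subsection{Traces over a component}
Let $n\ge3$, and let $\cC$ be a component of $\cE(\ul)^\mu$, of degree $N$. Let $s_{ij}$ be the sum of the eigenvalues of $\Omega_{ij}$ on the $N$ eigenlines of $\cC$ over a point of $\Delta_{ij}\cap U$. This sum is locally constant and $\Delta_{ij}\cap U$ is connected, so $s_{ij}$ depends only on $\cC$.

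\begin{lem}\label{le:trace}
We have
\begin{equation}\label{eq:total}
\sum_{i<j}s_{ij}=\frac N2\Bigl(c(\mu)-\sum_ic(\lambda_i)\Bigr).
\end{equation}
If $\mu=0$, then for each $i$ we also have
\begin{equation}\label{eq:row}
\sum_{j\ne i}s_{ij}=-Nc(\lambda_i).
\end{equation}
\end{lem}

\begin{proof}
Let $h_i(z)$ be the sum of the eigenvalues of $H_i$ on the eigenlines of $\cC$ over $z$. Fix distinct real values of the $z_j$ for $j\ne i$, and let $z_i=t$ vary in $\C$. The resulting curve in $\M_{0,n+1}$ lies in $U$ for all real $t$, including $t=z_j$, and hence for all but finitely many $t$.

Away from a finite set, $h_i$ is a single-valued holomorphic function of $t$, bounded by $N\|H_i\|$. So it is rational, has at most simple poles at the $z_j$, has no other poles, and vanishes at infinity. As $t\to z_j$, the operator $(t-z_j)H_i$ tends to $\Omega_{ij}$, and the eigenlines tend to those over $\Delta_{ij}$. Therefore
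\[
h_i=\sum_{j\ne i}\frac{s_{ij}}{z_i-z_j}.
\]
The operator $\sum_iz_iH_i=\sum_{i<j}\Omega_{ij}$ is the scalar $\frac12(c(\mu)-\sum c(\lambda_i))$, which gives \eqref{eq:total}. If $\mu=0$, then as $t\to\infty$ the operator $tH_i$ tends to $\sum_{j\ne i}\Omega_{ij}=-c(\lambda_i)$, which gives \eqref{eq:row}.
\end{proof}

\subsection{Coverings of $\M_{0,4}$}

\begin{lem}\label{le:four}
The covering $\cE(\eps,\eps,\eps)^\eps$ is connected.
\end{lem}

\begin{proof}
This covering has degree $4$, and each channel in \eqref{eq:table} occurs once over $\Delta_{12}$. The cyclic permutation of the three points acts on the set of components. Since $4$ is not divisible by $3$, it fixes some component, say of degree $N$. For this component $s_{12}=s_{13}=s_{23}$, and so $s_{12}=-4N$ by \eqref{eq:total}. The only non-empty subset of $\{2,0,-6,-12\}$ with mean $-4$ is the whole set. Thus $N=4$.
\end{proof}

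\begin{lem}\label{le:descent}
Let $\lambda\ne0,\eps$. There is a dominant weight $\lambda'\ne0$ with $c(\lambda')<c(\lambda)$, such that the component of $\cE(\lambda,\eps,\eps)^\lambda$ containing $L_\lambda$ has eigenlines in channel $\lambda'$ over both $\Delta_{12}$ and $\Delta_{13}$.
\end{lem}

\begin{proof}
The transposition of the last two points fixes $L_\lambda$, and so preserves its component. Hence the same channels $\kappa_1,\dots,\kappa_N$ occur over $\Delta_{12}$ and $\Delta_{13}$. Equation \eqref{eq:total} reads $2s_{12}+s_{23}=-12N$, that is,
\begin{equation}\label{eq:descent}
\sum_{r=1}^N\bigl(c(\kappa_r)-c(\lambda)\bigr)=-s_{23}.
\end{equation}
Over $\Delta_{23}$, the channel $0$ occurs once. The channel $\eps$ occurs at most $\dim\Hom_{\cg}(V_\lambda,V_\lambda\otimes W)\le1$ times. So $-s_{23}\le18$ by \eqref{eq:table}. If $\lambda=(1,0)$, then even $-s_{23}\le12$, because $V_\lambda\otimes W$ is the sum of representations of dimensions $64$, $27$ and $7$.

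By Corollary~\ref{co:top}, one of the terms on the left of \eqref{eq:descent} is
\[
c(\lambda+\eps)-c(\lambda)=6a+4b+12,\qquad\text{where }\lambda=(a,b).
\]
This equals $18$ if $\lambda=(1,0)$, and is at least $20$ in all other cases. So it exceeds $-s_{23}$, and some other term is negative. Let $\lambda'$ be the corresponding channel. It is non-zero because $\lambda\ne\eps$.
\end{proof}

\subsection{Forks and cups}
Fix a list $\ul=(\lambda_1,\dots,\lambda_k)$, possibly empty. We refer to the last $m$ indices of $(\ul,\eps^m)$ as the \emph{simple} indices, and denote the set of them by $J$.

\begin{lem}\label{le:fork}
There is $m_0\ge4$ such that, for $m\ge m_0$, every component of $\cE(\ul,\eps^m)$ has a fork at two simple indices. If $\ul$ is empty, we may take $m_0=4$.
\end{lem}

\begin{proof}
Consider a component of degree $N$. Add the equations \eqref{eq:row} for $i\in J$, and subtract those for $i\notin J$. The terms $s_{ij}$ with exactly one index in $J$ cancel, leaving
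\[
\sum_{\substack{i,j\in J\\ i\ne j}}s_{ij}=-12mN+N\sum_{i\notin J}c(\lambda_i)+\sum_{\substack{i,j\notin J\\ i\ne j}}s_{ij}.
\]
The last two terms are bounded by $N$ times a constant depending only on $\ul$, and they vanish if $\ul$ is empty. So for large $m$, and for every $m$ if $\ul$ is empty, we have $s_{ij}<0$ for some $i,j\in J$. By \eqref{eq:table}, the component has a fork or a cup at $\{i,j\}$.

If it has a cup, apply Lemma~\ref{le:attach} with a third simple index. By Lemmas~\ref{le:four} and~\ref{le:replace}, we may then replace $L_\eps$ by the eigenline over $\Delta_{23}$ in channel $\eps$. This gives a fork at $\{i,j\}$.
\end{proof}

\begin{lem}\label{le:cup}
For $m\ge2m_0$, every component of $\cE(\ul,\eps^m)$ has a cup at two simple indices.
\end{lem}

\begin{proof}
A fork is obtained from a real eigenline of $\cE(\ul,\eps^{m-1})$ by splitting a simple point in two, that is, by gluing in the unique eigenline of $\cE(\eps,\eps)^\eps$. Apply Lemmas~\ref{le:fork} and~\ref{le:replace} repeatedly. We find that our component contains an eigenline obtained from a real eigenline of $\cE(\ul,\eps^{m_0-1})$ by a sequence of splittings.

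These splittings form $m_0-1$ binary trees with $m$ leaves in all. So one tree has at least three leaves. Choose two of its leaves $i,j$ with a common parent. This parent is not the root, and so it has a parent of its own. Together, these two vertices form a real eigenline of $\cE(\eps,\eps,\eps)^\eps$ which has $i$ and $j$ among its inputs. By Lemmas~\ref{le:four} and~\ref{le:replace}, we may replace it by the eigenline in which $i$ and $j$ collide in channel $0$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{th:gaudin}]
(1) For $m=2,3$, the space $(W^{\otimes m})^{\cg}$ is one-dimensional. It follows that $\cE(\eps^m)$ is non-empty for every $m\ge2$, and connected for $m=2,3$. For $m=4$, every eigenline over $\Delta_{123}$ has channel $\eps$. So the covering is connected by Lemmas~\ref{le:four} and~\ref{le:replace}.

Let $m\ge5$, and assume that $\cE(\eps^{m-1})$ is connected. By Lemma~\ref{le:replace}, exactly one component $\cC_{ij}$ has a fork at $\{i,j\}$. By Lemma~\ref{le:fork}, every component is one of the $\cC_{ij}$. If $\{i,j\}$ and $\{k,l\}$ are disjoint, then splitting two points of a real eigenline of $\cE(\eps^{m-2})$ gives an eigenline with forks at both pairs. So $\cC_{ij}=\cC_{kl}$. Since $m\ge5$, any two pairs are either disjoint or both disjoint from a third pair. Thus all the $\cC_{ij}$ coincide.

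(2) Every irreducible representation occurs in some tensor power of $W$, and both $W^{\otimes2}$ and $W^{\otimes3}$ have invariants. So the covering is non-empty for large $m$.

We prove connectedness by induction on $\sum c(\lambda_i)$, with $k$ fixed. If every $\lambda_i$ equals $\eps$, we apply (1). Otherwise we may assume $\lambda_1\ne\eps$. Let $\lambda'$ be the weight given by Lemma~\ref{le:descent} for $\lambda_1$. By induction, $\cE(\lambda',\lambda_2,\dots,\lambda_k,\eps^{m-1})$ is connected for large $m$. Moreover, $V_{\lambda'}$ occurs exactly once in $V_{\lambda_1}\otimes W$. So for each $i\in J$, the real eigenlines over $\Delta_{1i}$ in channel $\lambda'$ all lie in one component $\cC_i$.

Let $\cC$ be any component. For large $m$, it has a cup at some $\{i,j\}\subset J$, by Lemma~\ref{le:cup}. By Lemma~\ref{le:attach}, it contains an eigenline glued from $L_{\lambda_1}$ at the indices $1,i,j$. Lemmas~\ref{le:descent} and~\ref{le:replace} now give $\cC=\cC_i=\cC_j$. The symmetric group on $J$ permutes the $\cC_i$ according to their indices, and it is doubly transitive. So all the $\cC_i$ coincide, and $\cC$ is the only component.
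\end{proof}

\section{From eigenlines to spheres}

\subsection{Opers}\label{se:opers}
A $G$-\emph{oper} on a curve is a $G$-bundle with a connection and a reduction to $B$, whose second fundamental form has only the two components $\eta_1,\eta_2$, both nowhere zero. In a coordinate $t$, an oper has a unique canonical form, which is described by two functions $v_1(t),v_2(t)$.

An oper on a punctured disc has \emph{type} $\lambda=(a,b)$ if the bundle, connection and reduction extend across the puncture, with $\eta_1$ and $\eta_2$ vanishing to orders $a$ and $b$. This is equivalent to having trivial monodromy and a regular singularity with residue $-\lambda-\rho$ \cite[Section~2]{Fr}.

The following is the main theorem of \cite{R2}, restricted to the invariants. The restriction uses the fact that the centre of the diagonal $U(\cg)$ records the residue at infinity.

\begin{thm}\label{th:opers}
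For any $z\in\Conf_n$, the joint eigenvalues of $\cA(z)$ on $V(\ul)^0$ are in bijection with the $G$-opers on $\PP^1$ which have type $\lambda_i$ at $z_i$ and no other singularities. The Laurent coefficients of $v_1$ and $v_2$ are the eigenvalues of generators of $\cA(z)$ which depend algebraically on $z$.
\end{thm}

\begin{prop}\label{pr:dictionary}
Let $\ul$ be a list of $n$ types. The stratum $\cH(\ul)$ is non-empty if and only if $V(\ul)^0\ne0$, and in this case it has dimension $n+14$. It is irreducible if $n=0$, or if $\cE(\ul)$ is non-empty and connected.
\end{prop}

\begin{proof}
Let $\cY$ be the variety of pairs consisting of $z\in\Conf_n$ and an oper as in Theorem~\ref{th:opers}. It is finite over $\Conf_n$. For $n=0$ it is a point, and for $n=1$ it is empty. For $n\ge2$, its part over $U$ is the pullback of $\cE(\ul)$ along $\Conf_n\to M_{0,n+1}$, and this map is a bundle with connected fibres. That part is dense in $\cY$, since the joint eigenvalues of a commuting family of matrices vary continuously. So $\cY$ has pure dimension $n$, and it is irreducible if $\cE(\ul)$ is connected.

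Let $\widetilde\cH$ be the variety of pairs $(z,p)$, where $p$ is a full horizontal curve with type $\lambda_i$ at $z_i$ and no other singular points. The trivial connection and the reduction $\tilde p$ define an oper, and so we obtain a morphism $\sigma:\widetilde\cH\to\cY$. A bundle with connection on $\PP^1$ has a flat trivialization, unique up to $G$. By Section~\ref{se:types}, it follows that $\sigma$ is surjective and that its fibres are free $G$-orbits.

The map $\sigma$ has continuous local sections in the analytic topology. To see this, fix a point $t_0$ away from the $z_i$, and solve the canonical form of the oper with initial value $1\in G$ at $t_0$. The resulting curves depend continuously on the oper near $t_0$. They all have the same degree by \eqref{eq:plucker}, so they depend continuously on it globally. Thus $\sigma$ is open, and $\widetilde\cH$ has pure dimension $n+14$.

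Suppose that $\cY$ is irreducible. A component of $\widetilde\cH$ is $G$-stable and dominates $\cY$. So it contains the preimage of a dense open subset of $\cY$. This preimage is dense because $\sigma$ is open, and hence $\widetilde\cH$ is irreducible.

Finally, $\widetilde\cH\to\cH(\ul)$ has finite fibres, and finitely many translates of its image under $PGL_2$ cover $\cH(\ul)$. This gives the dimension. The stratum is the image of $PGL_2\times\widetilde\cH$, which gives irreducibility.
\end{proof}

Theorem~\ref{th:strata} follows at once from Proposition~\ref{pr:dictionary} and Theorem~\ref{th:gaudin}(2).

\begin{rem}\label{re:three}
Suppose that $\ul$ consists of three different types. Move the singular points to three fixed real positions and apply Theorems~\ref{th:known}(2) and~\ref{th:opers}. We see that $\cH(\ul)$ is a union of exactly $\dim V(\ul)^0$ orbits of $PGL_2\times G$, each of dimension $17$. So a stratum can have arbitrarily many components.
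\end{rem}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $m=d-6$. By \eqref{eq:plucker}, the variety $\cH_d$ is a finite union of strata $\cH(\ul)$. Each list $\ul$ has length at most $m$, with equality only for $\ul=(\eps^m)$. By Proposition~\ref{pr:dictionary}, all the other strata have dimension less than $m+14=d+8$. So $\cH(\eps^m)$ is dense in $\cH_d$, by Proposition~\ref{pr:lower}. This stratum is non-empty and irreducible by Theorem~\ref{th:gaudin}(1) and Proposition~\ref{pr:dictionary}. This proves (1).

The set $X=\cH_d^{\mathrm{imm}}$ is Zariski open and contains $\cH(\eps^m)$. So it is dense and connected, and (2) follows from Corollary~\ref{co:submersion}.

For (3), consider the map
\[
X\times\{(x,y)\in\PP^1\times\PP^1:x\ne y\}\to S^6\times S^6,\qquad(p,x,y)\mapsto(\tau p(x),\tau p(y)).
\]
It is a submersion by Corollary~\ref{co:submersion}. So the preimage $S$ of the diagonal is a smooth manifold of real dimension $\dim_\R X+4-6$. The image of $S$ in $X$ is the set of immersions which are not embeddings. By Sard's theorem, its complement is dense. A path in $X$ between two embeddings can be perturbed, with its endpoints fixed, to be transverse to the map $S\to X$. Since $\dim S=\dim_\R X-2$, the perturbed path misses the image of $S$.
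\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:isotopy}]
By Theorem~\ref{th:twistor}, an embedded almost complex sphere which is not linearly full is the unit sphere of an associative plane. These spheres have area $4\pi$, and they form a single orbit of the compact connected group $G_2$.

For linearly full spheres, \eqref{eq:plucker} gives $d\ge6$. If $d=7$, the only possible list is $(\eps)$, and $\cH(\eps)$ is empty. For the remaining $d$, embedded spheres exist and are all isotopic, by Theorem~\ref{th:main}(3). Conversely, the area is continuous and takes discrete values, so it is constant along an isotopy.
\end{proof}

\end{document}
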